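\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\age}{\mathrm{age}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}
\newcommand{\claimproof}[1]{\smallskip\noindent{\bf Proof of Claim #1.}}

\title{A compactness theorem for ideals of relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal A$ be an ideal of finite relational structures, ordered by embeddability. We prove that if the space of ideals included in $\mathcal A$ is compact, then $\mathcal A$ is the age of a structure. In fact, every structure whose age is included in $\mathcal A$ extends to one whose age is $\mathcal A$. No restriction is put on the signature or on cardinalities. This solves two problems of Delhomm\'e, Pouzet, S\'agi and Sauer, who had obtained representability when the space of all ideals of the given signature is compact. Answering further questions of theirs, we give an ideal of size $\aleph_2$ which has the amalgamation property and is not an age, and we show that the question of Cusin and Pabion on ideals of infinite structures has a negative answer for graphs, at every uncountable cardinal, and a positive answer exactly for unary signatures.
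\end{abstract}

\section{Introduction and basic notions}

We use the terminology of \cite{DPSS}. A \emph{signature} is a family $\mu=(\mu_i;\,i\in I)$ of positive integers; it is \emph{unary} if all the $\mu_i$ equal $1$. A \emph{relational structure} $\mathfrak A$ of signature $\mu$ consists of a set $A$, possibly empty, and of a $\mu_i$-ary relation on $A$ for each $i\in I$. Substructures are always induced, and an \emph{embedding} is an isomorphism onto a substructure. The isomorphism types of structures of signature $\mu$ form a class $\Omega^*_\mu$, quasi-ordered by embeddability. The types of the finite ones form a poset $\Omega_\mu$. We often confuse a structure with its type.

An \emph{ideal} is a non-empty set of types which is closed downward and up-directed. The \emph{age} of $\mathfrak A$, written $\age(\mathfrak A)$, is the ideal of $\Omega_\mu$ formed by the types of its finite substructures. An ideal $\mathcal A$ of $\Omega_\mu$ is \emph{representable} if it is the age of some structure, which is then a \emph{representation} of $\mathcal A$. We write $\mathscr J(\mathcal A)$ for the set of ideals included in $\mathcal A$, with the topology inherited from $\{0,1\}^{\mathcal A}$.

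Countable ideals are representable by a theorem of Fra\"{\i}ss\'e \cite{fraisse}. Uncountable ones need not be; an example obtained with Delhomm\'e appears in the paper of Pouzet and Sobrani \cite{pou-sob}. Delhomm\'e, Pouzet, S\'agi and Sauer \cite[Theorem 1]{DPSS} proved that all ideals of $\Omega_\mu$ are representable if and only if $\mathscr J(\Omega_\mu)$ is compact, and that this happens exactly when only finitely many of the $\mu_i$ exceed $1$. They asked whether a compactness theorem holds for each ideal separately.

\begin{problem}[{\cite[Problem 2 and Subsection 2.2]{DPSS}}]\label{pb:compact}
Suppose that $\mathscr J(\mathcal A)$ is compact. Is the ideal $\mathcal A$ representable? Does it have the extension property?
\end{problem}

The \emph{extension property} says that if $\age(\mathfrak M)\subseteq\mathcal A$, $|M|<|\mathcal A|$ and $\mathfrak B\in\mathcal A$, then $\mathfrak M$ and $\mathfrak B$ embed in a common structure whose age is included in $\mathcal A$. Our main result answers both questions positively, and needs no bound on $|M|$.

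\begin{theorem}\label{thm:one}
Let $\mu$ be any signature, let $\mathcal A$ be an ideal of $\Omega_\mu$ such that $\mathscr J(\mathcal A)$ is compact, and let $\mathfrak M$ be any structure with $\age(\mathfrak M)\subseteq \mathcal A$. Then:
\begin{enumerate}[(i)]
\item For every $\mathfrak B\in\mathcal A$, one can add at most $|B|$ elements to $\mathfrak M$ so as to obtain a structure which embeds $\mathfrak B$ and whose age is included in $\mathcal A$.
\item $\mathfrak M$ extends to a representation of $\mathcal A$.
\end{enumerate}
In particular, $\mathcal A$ is representable and has the extension property.
\end{theorem}

Since $\mathscr J(\mathcal A)$ is closed in $\mathscr J(\Omega_\mu)$, this contains the positive part of \cite[Theorem 1]{DPSS}. The hypothesis depends only on the order of $\mathcal A$: it means that any two members of $\mathcal A$ have finitely many minimal upper bounds in $\mathcal A$ (see \cite{BPZ} and \cite[Section 3]{DPSS}). In Subsection \ref{sub:mub} we show that ``finitely many'' cannot be weakened to ``countably many''. In Subsection \ref{sub:amalg} we show that the amalgamation property cannot replace compactness, which answers both questions of \cite[Subsection 2.3]{DPSS} in the negative.

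As in \cite{DPSS}, the proof starts from an ultraproduct. There, the restriction on $\mu$ leaves only finitely many ways of putting two finite structures together. Our hypothesis bounds only the number of \emph{minimal} ways, and minimality is lost on passing to substructures. An ultraproduct therefore contains finite substructures lying outside $\mathcal A$. Most of the work consists in showing that these can be removed without losing $\mathfrak M$.

Our second result concerns ideals of $\Omega^*_\mu$. Following Cusin and Pabion \cite{cusin-pabion}, such an ideal $\mathcal C$ is \emph{representable} if there are a structure $\mathfrak A$ and an ideal $\mathcal J$ of subsets of $A$ such that $\mathcal C$ is the set of types induced on the members of $\mathcal J$. It is \emph{$\kappa$-bounded} if the cardinalities of its members are exactly the cardinals less than $\kappa$. Cusin and Pabion asked whether every ideal is representable when there is a single relation. An $\aleph_1$-bounded counterexample with one ternary relation is given in \cite[Theorem 2]{DPSS}, where the case of a binary relation and the case of larger $\kappa$ are left open. We settle all cases.

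\begin{theorem}\label{thm:two}
Let $\kappa$ be an uncountable cardinal. There is a $\kappa$-bounded ideal of graphs which is not representable. For every signature $\mu$, the following are equivalent:
\begin{enumerate}[(i)]
\item Every ideal of $\Omega^*_\mu$ is representable.
\item Every $\kappa$-bounded ideal of $\Omega^*_\mu$ is representable.
\item The signature $\mu$ is unary.
\end{enumerate}
\end{theorem}

\section{Upper bounds, amalgamation and ultraproducts}

\subsection{Minimal upper bounds}\label{sub:mub}

Compactness will be used only through the following known fact (cf.\ \cite{BPZ}).

\begin{lemma}\label{lem:mub}
If $\mathscr J(\mathcal A)$ is compact, every finite subset $\Phi$ of $\mathcal A$ has finitely many minimal upper bounds in $\mathcal A$.
\end{lemma}

\begin{proof}
The ideals containing $\Phi$ form a closed set. It is covered by the open sets $\{\mathcal I:\mathfrak C\in\mathcal I\}$, where $\mathfrak C$ runs over the minimal upper bounds of $\Phi$. The ideal generated by such a $\mathfrak C$ lies in only one of these open sets, so the cover is finite.
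\end{proof}

The next example is close in spirit to those of \cite[Subsection 2.5]{DPSS}.

\begin{proposition}\label{prop:countable}
There is a non-representable ideal of size $\aleph_1$ in which any two members have at most countably many minimal upper bounds.
\end{proposition}

\begin{proof}
Consider the finite complete graphs whose vertices are coloured by countable ordinals and whose edges are coloured by integers, two edges with a common end having different colours. Each colour is a relation. These structures form an ideal, since two of them can be joined by edges with new and distinct colours. A minimal upper bound of two members uses only their vertex colours, so there are at most countably many. A representation would have uncountably many vertices, and the edges at a given vertex would carry distinct integers. This is impossible.
\end{proof}

\subsection{The amalgamation property}\label{sub:amalg}

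An ideal $\mathcal A$ has the \emph{amalgamation property} if any two embeddings between members of $\mathcal A$ with the same domain can be completed to a commutative square in $\mathcal A$. Such an ideal is representable if its size is at most $\aleph_1$ \cite[Subsection 2.3]{DPSS}. This bound is optimal. The example rests on Kuratowski's free set theorem \cite{kuratowski}, whose short proof we include. Free sets have been used in a similar way to bound the size of models, see \cite{BKL}.

\begin{proposition}\label{prop:amalg}
There is an ideal of size $\aleph_2$, in an at most binary signature, which has the amalgamation property and is not representable. In particular, it is not the age of a homogeneous structure.
\end{proposition}

\begin{proof}
Consider the finite sets in which each element has a colour in $\omega_2$ and each unordered pair $\{x,y\}$ has a finite label $\ell(x,y)\subseteq\omega_2$, subject to one condition: among any three elements, the colour of one belongs to the label of the other two. We code colours by unary relations and the statements $\alpha\in\ell(x,y)$ by binary relations. This class has $\aleph_2$ types and is closed under substructures. To amalgamate two members over their intersection, possibly empty, label every new pair with the set of all colours occurring in the two members. A triple which lies in neither member contains a new pair, so the condition holds. Thus we have an ideal with the amalgamation property.

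In a representation, pick an element of each colour $\alpha<\omega_2$ and identify it with $\alpha$. Choose $\gamma\in\omega_2\setminus\omega_1$ outside all labels of pairs from $\omega_1$. Choose $\beta\in\omega_1\setminus\omega$ outside $\bigcup_{n<\omega}\ell(n,\gamma)$, and then $n<\omega$ outside $\ell(\beta,\gamma)$. The triple $\{n,\beta,\gamma\}$ violates the condition.
\end{proof}

\subsection{Transversals}

A \emph{transversal} of a family of sets is a set which meets each of its members. We need two standard facts.

\begin{lemma}\label{lem:trans}
Let $\mathcal H$ be a family of finite sets.
\begin{enumerate}[(a)]
\item For each $t\in\N$, some finite subfamily of $\mathcal H$ has the same transversals of size at most $t$ as $\mathcal H$.
\item If the members of $\mathcal H$ have bounded size, there is a finite set $L$ such that $T\cap L$ is a transversal of $\mathcal H$ whenever $T$ is a finite transversal of $\mathcal H$.
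\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\mathcal H$ has a member $W$. For $t=0$ take $\{W\}$. For $t>0$, add to $\{W\}$, for each $x\in W$, a finite subfamily of $\{W'\in\mathcal H:x\notin W'\}$ which works for $t-1$.

(b) Let $s$ bound the sizes, and let $\mathcal H'\supseteq\mathcal H$ consist of the sets of size at most $s$ which meet every finite transversal of $\mathcal H$. If $\mathcal H'$ had infinitely many minimal members, infinitely many of them would have the same pairwise intersection $R$, by the $\Delta$-system lemma. Every finite transversal would meet $R$, contradicting their minimality. Let $L$ be the union of the minimal members of $\mathcal H'$.
\end{proof}

\subsection{Standard sets}\label{sub:standard}

From here to the end of Section \ref{sec:one}, $\mathcal A$ is an ideal of $\Omega_\mu$ such that $\mathscr J(\mathcal A)$ is compact.

For each $n\geq1$ and each structure $\mathfrak S\in\mathcal A$ with base $\{1,\dots,n\}$, we add to the signature an $n$-ary symbol $R_{\mathfrak S}$. In a structure whose age is included in $\mathcal A$, we let $R_{\mathfrak S}(x_1,\dots,x_n)$ mean that $i\mapsto x_i$ is an embedding of $\mathfrak S$. This expansion does not change the embeddings between such structures. Ultraproducts are formed in the expanded signature, and a subset is identified with the substructure it induces.

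A finite set is \emph{standard} if it is empty or if some enumeration of it satisfies some $R_{\mathfrak S}$. Isomorphisms preserve this property. In an ultraproduct of structures with ages included in $\mathcal A$, a finite standard set is, by \L o\'s's theorem, an expanded member of $\mathcal A$; in particular its subsets are standard. A subset of such an ultraproduct is \emph{standard} if all its finite subsets are. It is then the expansion of a structure whose age is included in $\mathcal A$. A standard subset $S$ of a set $N$ is \emph{maximum in $N$} if $N\setminus S$ is finite and has the least possible size.

\begin{lemma}\label{lem:max}
Let $N$ be a subset of an ultraproduct of structures with ages included in $\mathcal A$, and let $S$ be maximum in $N$.
\begin{enumerate}[(a)]
\item If $N$ is finite, every standard subset of $N$ embeds in $S$. Hence all maximum subsets of $N$ are isomorphic.
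\item For every sufficiently large finite $Z\subseteq N$, the set $S\cap Z$ is maximum in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Phi$ be the set of types of standard subsets of $N$. On almost every coordinate, the projection of $N$ is an upper bound of $\Phi$ in $\mathcal A$, so it contains a minimal upper bound of $\Phi$. By Lemma \ref{lem:mub} there are finitely many of these. Hence a fixed subset $S_0$ of $N$, with a fixed enumeration, projects almost everywhere onto a fixed upper bound. Thus $S_0$ is standard and embeds every standard subset of $N$. It embeds $S$, so it is isomorphic to $S$ by the maximality of $|S|$.

(b) Apply Lemma \ref{lem:trans}(a) to the finite non-standard subsets of $N$, with $t=|N\setminus S|$.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

We now denote structures by their base sets. An isomorphism or an embedding is \emph{over $X$} if it fixes $X$ pointwise. We also say that a bijection $W\to W'$ is an isomorphism over $X$ if its extension by the identity is an isomorphism $X\cup W\to X\cup W'$. The theorem reduces to the following statement.

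\begin{lemma}\label{lem:exchange}
Let $\age(M)\subseteq\mathcal A$, let $E$ be a finite subset of an ultrapower of $M$, disjoint from $M$, and let $N:=M\cup E$. Then $M$ embeds in every maximum subset of $N$.
\end{lemma}

For an example, let $M$ be the chain $x_0<x_1<\dots<m$, and keep only the following structure: the unordered pair $\{x_i,y\}$ has colour $i$ whenever $x_i<y$. If $e$ is a limit of the $x_i$ in an ultrapower, the pair $\{e,m\}$ is not standard. The maximum subsets of $M\cup\{e\}$ are $M$ and $(M\setminus\{m\})\cup\{e\}$, and $e$ can take the place of $m$. We shall see that in general only finitely many elements have to be moved.

\subsection{Reduction to Lemma \ref{lem:exchange}}

Fix $B\in\mathcal A$. For $X\in\mathcal A$, let $d(X)\leq|B|$ be the least number of elements which must be added to $X$ to get a member of $\mathcal A$ embedding $B$. If $\age(M)\subseteq\mathcal A$, let $d(M)$ be the least $d$ such that every finite subset of $M$ is included in a finite $X\subseteq M$ with $d(X)\leq d$.

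Call $M$ \emph{bad} if $\age(M)\subseteq\mathcal A$ and no extension of $M$ with age included in $\mathcal A$ embeds $B$. To prove (i) it suffices to show that no structure is bad, since an extension can be cut down to $M$ and a copy of $B$. Suppose the contrary, and choose a bad $M$ with $d:=d(M)$ least.

Let $\Xi$ be the set of finite $X\subseteq M$ with $d(X)\leq d$. Take an ultrafilter on $\Xi$ containing $\{X:x\in X\}$ for each $x\in M$. For $X\in\Xi$, choose an extension $C_X\in\mathcal A$ of $X$ which embeds $B$ and has at most $d$ new elements. The ultraproduct of the $C_X$ contains $M$ and a standard copy $B^*$ of $B$. It also contains the ultraproduct $D$ of the sets $C_X\setminus X$, and $|D|\leq d$. Put
\[
E:=B^*\setminus(M\cup D),\qquad N:=M\cup E,\qquad N^+:=N\cup D .
\]
The elements of $E$ are represented by functions with values in $M$, so $N$ is as in Lemma \ref{lem:exchange}. Since $M$ is standard and cofinite in $N^+$, we may choose $S$ maximum in $N$ and $S^+$ maximum in $N^+$. Let $t:=|N\setminus S|$ and $t^+:=|N^+\setminus S^+|$.

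By Lemma \ref{lem:max}, for all sufficiently large finite $Z\subseteq N^+$ the set $S^+\cap Z$ embeds both $B$ and $S\cap Z$, and it has $t+|D|-t^+$ more elements than $S\cap Z$. Therefore $d(S)\leq d+t-t^+$. By Lemma \ref{lem:exchange}, $M$ embeds in $S$. So $S$ is bad, $d(S)\geq d$, and $t^+\leq t$. It follows that $S^+\cap N$ is maximum in $N$. By Lemma \ref{lem:exchange} again, $M$ embeds in $S^+$. But $S^+$ is standard and embeds $B$, a contradiction.

This proves (i). For (ii), well-order $\mathcal A$ and apply (i) to its members in turn, taking unions at limit stages. The rest of this section proves Lemma \ref{lem:exchange}.

\subsection{Copies of $E$ and kernels}

Let $E=\{e_1,\dots,e_k\}$, where $e_j$ is represented by a function $\xi\mapsto e_j(\xi)\in M$ on the index set of the ultrapower. We use the sequence of copies of $E$ known in model theory as a coheir sequence. Let $\E:=\N\times\{1,\dots,k\}$, and call $E_i:=\{i\}\times\{1,\dots,k\}$ the $i$-th \emph{block}. A relation holds at a tuple from $M\cup E_0\cup\dots\cup E_n$ if
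\[
\text{for almost all $\xi_n$, for almost all $\xi_{n-1}$, \dots, for almost all $\xi_0$,}
\]
it holds in $M$ at the tuple obtained by replacing each $(i,j)$ with $e_j(\xi_i)$. This does not depend on $n$ and defines a structure on $M\cup\E$. We identify $N$ with $M\cup E_0$.

A \emph{translate} of a finite set $W\subseteq\E$ is its image under a map $(i,j)\mapsto(\varphi(i),j)$, where $\varphi$ is strictly increasing on the indices of the blocks meeting $W$. The definition gives at once:
\begin{enumerate}
\item[(A)] Such a map, from $W$ onto its translate, is an isomorphism over $M$.
\end{enumerate}
Now let $V$ be cofinite in $M$, let $Z,Z'$ be finite subsets of $M\cup E_0\cup\dots\cup E_{n-1}$, and let $Y$ be a finite subset of $\bigcup_{i\geq n}E_i$. The quantifiers belonging to $Y$ come first, and they define an ultrafilter. Almost everywhere for this ultrafilter, $Y$ is replaced injectively by elements of $V\setminus(Z\cup Z')$, because $E\cap M=\emptyset$. The relations between $Y$ and $M\cup Z\cup Z'$ are the limits of the relations so obtained. Hence:
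\begin{enumerate}
\item[(B)] If $X\cup Z\cong X\cup Z'$ for every finite $X\subseteq V\setminus(Z\cup Z')$, then $Y\cup Z\cong Y\cup Z'$.
\item[(C)] If $Z$ and $Z'$ are disjoint from $V$, every isomorphism $Z\to Z'$ over $V$ is an isomorphism over $V\cup Y$.
\end{enumerate}
For (B), note that there are finitely many bijections $Y\cup Z\to Y\cup Z'$, so that one of them works almost everywhere.

Apply Lemma \ref{lem:trans}(a), with $t=k$, to the finite non-standard subsets of $N$, and let $s$ bound the sizes of the members of the resulting subfamily. An \emph{obstruction} is a non-standard subset of $M\cup\E$ with at most $s$ elements. A \emph{transversal of $Z$} will mean a subset of $Z$ meeting all obstructions included in $Z$. By the choice of $s$:
\begin{enumerate}
\item[(D)] If $T$ is a transversal of $N$ and $|T|\leq k$, then $N\setminus T$ is standard.
\end{enumerate}
The \emph{kernel} $K(Z)$ of $Z\subseteq M\cup\E$ is the union of the finite transversals of $Z$ which are minimal under inclusion. An isomorphism maps kernel onto kernel. This is a variant of Pouzet's kernel of a relational structure (see \cite{pouzet}).

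\begin{lemma}\label{lem:kernel}
Let $W$ be a finite subset of $Z\subseteq M\cup\E$.
\begin{enumerate}[(a)]
\item $K(Z\setminus W)\subseteq K(Z)$.
\item If $W\cap K(Z)=\emptyset$, every finite transversal of $Z\setminus W$ is a transversal of $Z$, and $K(Z\setminus W)=K(Z)$.
\item The set $F:=M\cap\bigcup\{K(M\cup Y):Y\subseteq\E\text{ finite}\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a finite transversal of $Z\setminus W$. Then $T\cup W$ is a transversal of $Z$, and it contains a minimal one, $T'$. If $T$ is minimal, then $T'\setminus W=T$; this gives (a). If $W\cap K(Z)=\emptyset$, then $T'\subseteq T$. So in this case $Z$ and $Z\setminus W$ have the same finite minimal transversals, which gives (b).

For $U\subseteq\E$ with $|U|\leq s$, let $\mathcal H_U$ be the family of sets $X\subseteq M$ such that $X\cup U$ is an obstruction. By (A) only finitely many distinct families occur. Let $L$ be the union of the finite sets given for them by Lemma \ref{lem:trans}(b). A finite set $T\subseteq M\cup Y$ is a transversal of $M\cup Y$ exactly when it is a transversal of $\mathcal H_U$ for all $U\subseteq Y\setminus T$ with $|U|\leq s$. In that case $T\cap(L\cup Y)$ is one too. Hence $F\subseteq L$.
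\end{proof}

From now on $V:=M\setminus F$. A \emph{marker} is a finite subset of $\E\setminus E_0$. By (A) and Lemma \ref{lem:kernel}(a), we have $F\subseteq K(M\cup Y)$ for some marker $Y$, and
\begin{equation}\label{eq:V}
K(Z)\cap V=\emptyset\quad\text{whenever } V\subseteq Z\subseteq M\cup\E\text{ and }Z\setminus V\text{ is finite.}
\end{equation}

\subsection{Exchanges}

An \emph{exchange} is a pair $(S,S')$ of standard subsets of $N$ which both contain $V$, are both maximum in $S\cup S'$, and satisfy $|N\setminus S|=|N\setminus S'|\leq k$. Lemma \ref{lem:max} gives isomorphisms between large finite parts of $S$ and $S'$, but says nothing on how they move the elements of $V$. We first obtain isomorphisms which preserve a given finite subset of $V$, by a count in the manner of Kelly's lemma \cite{kelly}.

\begin{lemma}\label{lem:pin}
Let $(S,S')$ be an exchange, $Y$ a marker and $X$ a finite subset of $V$. There is an isomorphism from $X\cup K(S\cup Y)$ onto $X\cup K(S'\cup Y)$ which maps $X$ onto $X$.
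\end{lemma}

\begin{proof}
Put $H:=S\setminus V$, $H':=S'\setminus V$, $K:=K(S\cup Y)$, $K':=K(S'\cup Y)$ and $t:=|F|+k+|Y|$. Let $Z$ be any of the three sets $S\cup S'$, $S\cup Y$, $S'\cup Y$. Apply Lemma \ref{lem:trans}(a) to the obstructions included in $Z\setminus X$, and then use \eqref{eq:V} and Lemma \ref{lem:kernel}(b). We obtain a finite set $X_0\subseteq V\setminus X$, which we take common to the three cases, with the following property. For every finite $X_1$ with $X_0\subseteq X_1\subseteq V$,
\begin{equation}\label{eq:witness}
\text{each transversal of $X_1\cup(Z\setminus V)$ of size at most $t$ is a transversal of $Z$.}
\end{equation}

\claim{1} For every such $X_1$ there is an isomorphism from $X_1\cup Y\cup H$ onto $X_1\cup Y\cup H'$ which maps $K$ onto $K'$.

\claimproof{1} The sets $X_1\cup H$ and $X_1\cup H'$ are both maximum in their union. Otherwise the complement $T$ of a larger standard subset has fewer than $|S'\setminus S|$ elements, and it is a transversal of $S\cup S'$ by \eqref{eq:witness}. Then $T\cup(N\setminus(S\cup S'))$ is a transversal of $N$ of size less than $|N\setminus S|\leq k$. By (D) the set $(S\cup S')\setminus T$ is standard, which contradicts the maximality of $S$.

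So $X_1\cup H\cong X_1\cup H'$ by Lemma \ref{lem:max}(a). As this remains true when $X_1$ is enlarged, (B) gives $X_1\cup Y\cup H\cong X_1\cup Y\cup H'$. By \eqref{eq:V}, the finite minimal transversals of $S\cup Y$ lie in $Y\cup H$, so they have size at most $t$. By \eqref{eq:witness}, they are exactly the minimal transversals of $X_1\cup Y\cup H$ of size at most $t$. The same holds for $S'$. Hence every isomorphism maps $K$ onto $K'$, and the claim is proved.

\medskip
For $X'\subseteq X$, let $\nu(X')$ be the number of sets $W$ with $K\subseteq W\subseteq X'\cup X_0\cup Y\cup H$ such that the pair $(W,K)$ is isomorphic to $(X\cup K,K)$. Let $\nu'(X')$ be the number of sets $W$ with $K'\subseteq W\subseteq X'\cup X_0\cup Y\cup H'$ such that $(W,K')$ is isomorphic to $(X\cup K,K)$. Claim 1 gives $\nu=\nu'$. By inclusion and exclusion, $\sum_{X'\subseteq X}(-1)^{|X\setminus X'|}\nu(X')$ counts the sets $W$ of the first kind which contain $X$, so it equals $1$. Hence some $W$ of the second kind contains $X$. It has $|X|+|K'|$ elements, so $W=X\cup K'$.
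\end{proof}

The isomorphism just found may act non-trivially on $X$. The next lemma removes this defect, by letting the marker vary.

\begin{lemma}\label{lem:transfer}
Let $(S,S')$ be an exchange. If $M$ embeds in $S$ over $V$, then $M$ embeds in $S'$ over $V$.
\end{lemma}

\begin{proof}
Let $\sigma:M\to S$ be an embedding over $V$. By Lemma \ref{lem:pin}, $|K(S\cup Y)|=|K(S'\cup Y)|$ for every marker $Y$. Suppose that $y\in Y$ lies outside the first kernel. By Lemma \ref{lem:kernel}(b), deleting $y$ from $Y$ does not change this kernel, so it does not change the size of the second one. By Lemma \ref{lem:kernel}(a), $y$ lies outside the second kernel as well. By symmetry, the two kernels have the same intersection $Y^*$ with $Y$.

Call a marker $Y$ \emph{good} if $Y^*=Y$. By Lemma \ref{lem:kernel}(b), $Y^*$ is always good, and replacing $Y$ by $Y^*$ changes neither kernel. A finite union of good markers is good by Lemma \ref{lem:kernel}(a). A marker which is a translate of a good marker is good by (A). Let $J$ be the set of all $j$ such that some good marker contains an element $(i,j)$, and put
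\[
\Y:=\N\times J,\qquad Q:=S\cap\bigcup_Y K(S\cup Y),\qquad Q':=S'\cap\bigcup_Y K(S'\cup Y),
\]
where $Y$ runs over all markers. By \eqref{eq:V}, $Q$ and $Q'$ are included in $F\cup E_0$.

\claim{1} $\sigma(F)\subseteq Q$ and $Q\cup Q'\subseteq F\cup\Y$.

\claimproof{1} Take a marker $Y$ with $F\subseteq K(M\cup Y)$. By (C), $\sigma$ extends by the identity on $Y$ to an isomorphism from $M\cup Y$ onto a cofinite subset of $S\cup Y$. So $\sigma(F)\subseteq K(S\cup Y)$ by Lemma \ref{lem:kernel}(a).

Next let $(0,j)\in K(S\cup Y)$ for some marker $Y$. Shifting all blocks by one maps $S\cup Y$ isomorphically onto $(S\cap M)\cup Y_1$, for a marker $Y_1$. Then $(1,j)\in K((S\cap M)\cup Y_1)\subseteq K(S\cup Y_1)$. So $(1,j)\in Y_1^*$ and $j\in J$. The same argument applies to $S'$, and the claim is proved.

\medskip
By taking a union of translates of good markers, we can fix a good marker $Y_0$ which contains $\{i\}\times J$ for at least $|F|(|F|+1)$ values of $i$ and satisfies
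\begin{equation}\label{eq:ample}
K(S\cup Y)=Q\cup Y,\qquad K(S'\cup Y)=Q'\cup Y
\end{equation}
for $Y=Y_0$. Call a good marker \emph{ample} if it contains a translate of $Y_0$. Every ample marker is included in $\Y$ and satisfies \eqref{eq:ample}.

We also fix a finite set $X\subseteq V$ such that
\begin{equation}\label{eq:X}
\begin{array}{c}
\text{every isomorphism over $X$ between two subsets of $F\cup\E$}\\
\text{of size at most $|F|+k$ is an isomorphism over $V$.}
\end{array}
\end{equation}
This is possible because, by (A), only finitely many bijections have to be considered.

Let $C\subseteq F$. The \emph{$C$-type} of a finite set $W\subseteq(F\setminus C)\cup\Y$ is the class of the extension $X\cup C\cup W$ of $X\cup C$, up to isomorphism over $X\cup C$. The finite group $\mathrm{Aut}(X\cup C)$ acts on the classes of extensions of $X\cup C$. If an embedding $h$ restricts to an automorphism $g$ of $X\cup C$, then the $C$-type of $h(W)$ is the image under $g$ of the $C$-type of $W$. We say that $W$ is \emph{$C$-reflected} if it has the $C$-type of a subset of $\Y$.

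\claim{2} There is a set $C\subseteq F$ such that:
\begin{enumerate}[(a)]
\item every finite subset of $(F\setminus C)\cup\Y$ is $C$-reflected;
\item if $Y$ is ample and $h:X\cup F\cup Y\to X\cup F\cup\Y$ is an embedding with $h(X)=X$, then $h(C)=C$.
\end{enumerate}

\claimproof{2} For any $C$, if $W\cap F$ is $C$-reflected then so is $W$. Indeed, let $W\cap F$ have the $C$-type of $U\subseteq\Y$. By \eqref{eq:X}, these two sets are isomorphic over $V\cup C$. Let $W_1$ be a translate of $W\setminus F$ lying in later blocks than $U$. By (A) and (C), the sets $W$, $(W\cap F)\cup W_1$ and $U\cup W_1$ have the same $C$-type. Consequently the minimal sets which are not $C$-reflected are subsets of $F\setminus C$. They form a finite family $\mathcal M(C)$.

Put $C_0:=\emptyset$ and $C_{n+1}:=C_n\cup\bigcup\mathcal M(C_n)$. This sequence stabilizes at a set $C$ satisfying (a). Let $h$ be as in (b). We show by induction that $h(C_n)=C_n$.

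Assume this for $n$, and let $g$ be the restriction of $h$ to $X\cup C_n$. Let $\mathcal T$ be the set of $C_n$-types of subsets of $\Y$ of size at most $|F|$; it is finite by (A). Since $Y$ is ample, each member of $\mathcal T$ is the type of $|F|+1$ pairwise disjoint subsets of $Y$. The image under $h$ of one of these avoids $F$, and so lies in $\Y$. Thus $g\mathcal T\subseteq\mathcal T$, whence $g\mathcal T=\mathcal T$. Therefore a set $W\subseteq F\setminus C_n$ is $C_n$-reflected if and only if $h(W)$ is. So $h$ maps the finite family $\mathcal M(C_n)$ injectively into itself, and $h(C_{n+1})=C_{n+1}$. This proves the claim.

\medskip
Fix such a $C$; ``type'' now means $C$-type. Let $Y$ be ample. By Lemma \ref{lem:pin} and \eqref{eq:ample}, there is an isomorphism $f:X\cup Q\cup Y\to X\cup Q'\cup Y$ with $f(X)=X$. Let $h$ be the map on $X\cup F\cup Y$ which is $\sigma$ on $F$ and the identity elsewhere. By (C) and Claim 1, both $h$ and $f\circ h$ are embeddings to which Claim 2(b) applies. It follows that $C\subseteq Q\cap Q'$ and $f(C)=C$. Put $P:=Q\setminus C$, $P':=Q'\setminus C$ and $r:=|P|=|P'|$. We have shown:
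\begin{equation}\label{eq:twist}
\begin{array}{c}
\text{for each ample $Y$, there is an isomorphism $X\cup C\cup P\cup Y\to X\cup C\cup P'\cup Y$}\\
\text{which maps $X\cup C$ onto itself.}
\end{array}
\end{equation}

\claim{3} $P$ and $P'$ have the same type.

\claimproof{3} We may assume $r\geq1$. By Claim 2(a) and \eqref{eq:X}, the sets $P$ and $P'$ are isomorphic over $V\cup C$ to subsets $U$ and $U'$ of $\Y$, respectively. Consider words $w$ in the three letters $U,U',Y_0$. Let $Y_w$ be a marker obtained by taking a translate of each successive letter of $w$, each lying in later blocks than the preceding ones. By (A), the choice of the translates is immaterial. By (A) and (C),
\begin{equation}\label{eq:words}
P\cup Y_w\cong Y_{Uw}\quad\text{and}\quad P'\cup Y_w\cong Y_{U'w}\quad\text{over }V\cup C .
\end{equation}

By \eqref{eq:ample} and Lemma \ref{lem:kernel}(b), the kernel of $V\cup Q\cup Y_0$ is $Q\cup Y_0$. Hence, by \eqref{eq:words} and Lemma \ref{lem:kernel}(a),
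\[
Y_{UY_0}\subseteq K(V\cup C\cup Y_{UY_0})\subseteq K(S\cup Y_{UY_0}).
\]
So $Y_{UY_0}$ is good. Using $S'$, we see in the same way that $Y_{U'Y_0}$ is good. If $w$ ends with the letter $Y_0$, then $Y_w$ is a union of translates of these two markers and of $Y_0$, and is therefore ample.

We now count in the rational vector space which has as a basis the classes of extensions of $X\cup C$ by $r$ elements. Let $c(w)$ be the sum of the types of all $r$-element subsets of $Y_w$. Let $\gamma(w)$ be the same sum, restricted to the subsets which meet each of the translates making up $Y_w$. Then $\gamma(w)=0$ if $w$ has length greater than $r$, and by (A)
\begin{equation}\label{eq:sub}
c(w)=\sum_{u}\gamma(u),
\end{equation}
where $u$ runs over the subsequences of $w$, one for each set of positions.

Let $a_1a_2\cdots a_{2r}$ be the word $(UU')^r$. For $\mathbf n=(n_0,\dots,n_{2r})\in\N^{2r+1}$ put $w(\mathbf n):=a_1^{n_1}\cdots a_{2r}^{n_{2r}}Y_0^{n_0}$. For $g\in\mathrm{Aut}(X\cup C)$ put
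\[
p_g(\mathbf n):=g\,c(Uw(\mathbf n))-c(U'w(\mathbf n)).
\]
By \eqref{eq:sub}, $p_g(\mathbf n)$ is a fixed finite linear combination of products $\prod_i\binom{n_i}{m_i}$, so $p_g$ is a polynomial map. By \eqref{eq:twist} and \eqref{eq:words}, at each $\mathbf n$ with $n_0\geq1$ one of the finitely many maps $p_g$ vanishes. Hence one of them vanishes identically: otherwise, multiplying together a non-zero coordinate of each, we would get a non-zero polynomial vanishing at all these points.

Fix this $g$, and take $n_0=0$ and $n_1,\dots,n_{2r}\in\{0,1\}$. We get $g\,c(Uv)=c(U'v)$ for every word $v$ of length at most $r$ in the letters $U,U'$. By \eqref{eq:sub} and induction on the length of $v$, this gives
\begin{equation}\label{eq:gamma}
g\gamma(v)+g\gamma(Uv)=\gamma(v)+\gamma(U'v)
\end{equation}
for all these words.

Finally we show, by downward induction on the length, that $g$ fixes $\gamma(v)$ for every word $v$ in $U,U'$. This is trivial for lengths greater than $r$. Let $v$ have length at most $r$, and suppose that $g$ fixes $\gamma(Uv)$ and $\gamma(U'v)$. Then $g$ fixes $\delta:=\gamma(U'v)-\gamma(Uv)$, and \eqref{eq:gamma} reads $g\gamma(v)=\gamma(v)+\delta$. Thus $g^n\gamma(v)=\gamma(v)+n\delta$ for all $n$. As $g$ has finite order, $\delta=0$, and the induction continues. For the empty word, $\delta=0$ says that $\gamma(U)=\gamma(U')$. These two vectors are the types of $P$ and $P'$, so the claim is proved.

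\medskip
By Claim 3 and \eqref{eq:X}, there is an isomorphism $V\cup Q\to V\cup Q'$ over $V$. By Claim 1 we may compose it with $\sigma$, and we obtain an embedding of $M$ in $S'$ over $V$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:exchange}}

Observe first that if $S\subseteq N$ is standard and $|N\setminus S|\leq k$, then $S\cup V$ is standard. Indeed, $N\setminus S$ contains a minimal transversal of $N$. This transversal avoids $V$ by \eqref{eq:V}, and its complement is standard by (D). In particular, every maximum subset of $N$ contains $V$.

Let $\mathcal S$ be the family of standard sets $S$, with $V\subseteq S\subseteq N$, in which $M$ embeds over $V$. It contains $M$. Choose $S\in\mathcal S$ with $|N\setminus S|$ least; then $|N\setminus S|\leq k$.

Suppose that $S$ is not maximum in $N$. Among the standard sets $S''\subseteq N$ with $|N\setminus S''|<|N\setminus S|$, choose one with $|S''\setminus S|$ least. By the observation, we may assume that $V\subseteq S''$. Pick $e\in S''\setminus S$ and put $S':=S''\setminus\{e\}$. By the choice of $S''$, the set $S$ is maximum in $S\cup S'$. Since $|N\setminus S'|\leq|N\setminus S|$, so is $S'$. Thus $(S,S')$ is an exchange, and $S'\in\mathcal S$ by Lemma \ref{lem:transfer}. Then $S''\in\mathcal S$, contrary to the choice of $S$.

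So $S$ is maximum in $N$. If $S'$ is any maximum subset of $N$, then $(S,S')$ is an exchange, and $M$ embeds in $S'$ by Lemma \ref{lem:transfer}. This proves Lemma \ref{lem:exchange}, and with it Theorem \ref{thm:one}. \qed

\section{Proof of Theorem \ref{thm:two}}

Choose infinite sets $L_\alpha\subseteq\{3,4,\dots\}$, for $\alpha<\omega_1$, which are pairwise incomparable under inclusion. Let $G_\alpha$ be the graph consisting of disjoint cycles, one of each length in $L_\alpha$, and of one more vertex, the \emph{apex}, adjacent to all the others.

An \emph{assembly} is a graph built as follows. Take finitely many disjoint copies of graphs $G_\alpha$, repetitions being allowed, and call them the \emph{pieces}. Add a finite matching, each edge of which joins non-apex vertices of different pieces, in such a way that any two pieces are joined by an edge. Then add fewer than $\kappa$ isolated vertices. Let $\mathcal C$ be the set of types of the induced subgraphs of assemblies.

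\claim{1} $\mathcal C$ is a $\kappa$-bounded ideal.

\claimproof{1} Each piece has infinitely many non-apex vertices which are not covered by the matching. Hence the disjoint union of two assemblies can be completed to an assembly by adding edges between them, and $\mathcal C$ is up-directed. Assemblies have size less than $\kappa$, and the isolated vertices provide members of every size less than $\kappa$.

\claim{2} The image of an embedding of $G_\alpha$ in an assembly is a piece, and this piece is a copy of $G_\beta$ only for $\beta=\alpha$.

\claimproof{2} The apex has infinite degree, so it is sent to the apex of a piece, say a copy of $G_\beta$. The other vertices are sent to neighbours of this apex, hence into the same piece. Each cycle of $G_\alpha$ avoiding the apex is then mapped onto such a cycle of the piece, of the same length. So $L_\alpha\subseteq L_\beta$. It follows that $\alpha=\beta$ and that the embedding is onto the piece.

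\claim{3} $\mathcal C$ is not representable.

\claimproof{3} Suppose that $\mathfrak A$ and $\mathcal J$ represent $\mathcal C$. For each $\alpha<\omega_1$, choose $X_\alpha\in\mathcal J$ inducing a copy of $G_\alpha$. A finite union of these sets belongs to $\mathcal J$, so it embeds in an assembly. By Claim 2, the sets $X_\alpha$ involved are mapped onto distinct pieces. Therefore, for each $\alpha>0$, some vertex of $X_0$ has a neighbour in $X_\alpha$. For the same reason, no vertex of $X_0$ has neighbours in both $X_\alpha$ and $X_\beta$ when $0<\alpha<\beta$. This is impossible, as $X_0$ is countable.

\medskip
This proves the first assertion. Suppose now that $\mu_i\geq2$ for some $i$. Code a graph by letting the $i$-th relation hold at $(x_1,\dots,x_{\mu_i})$ exactly when $x_1$ and $x_2$ are adjacent, the other relations being empty. The coding respects substructures and embeddings. So it turns $\mathcal C$ into a $\kappa$-bounded ideal of $\Omega^*_\mu$, to which the proof of Claim 3 applies unchanged. Thus (ii) implies (iii). Clearly (i) implies (ii).

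Finally, let $\mu$ be unary and let $\mathcal C$ be an ideal of $\Omega^*_\mu$. For $\mathfrak B\in\mathcal C$ and $p\subseteq I$, let $\lambda_{\mathfrak B}(p)$ be the number of elements of $\mathfrak B$ which satisfy exactly the relations indexed by $p$. Put $A_{\mathfrak B}:=\{(p,\xi):p\subseteq I,\ \xi<\lambda_{\mathfrak B}(p)\}$. Let $A$ be the union of these sets, and let $(p,\xi)$ satisfy the $i$-th relation when $i\in p$. Then $A_{\mathfrak B}$ induces a copy of $\mathfrak B$, and $A_{\mathfrak B}\subseteq A_{\mathfrak B'}$ whenever $\mathfrak B$ embeds in $\mathfrak B'$. So the subsets of the sets $A_{\mathfrak B}$ form an ideal of subsets of $A$, and this ideal represents $\mathcal C$. Hence (iii) implies (i). \qed

\section{Conclusion}

Compactness is not necessary for representability, since every countable ideal is representable. It becomes necessary if one allows expansions: \emph{an ideal is representable if and only if it is the set of reducts of the members of an ideal $\mathcal A'$, in a larger signature, such that $\mathscr J(\mathcal A')$ is compact.} One direction follows from Theorem \ref{thm:one}. For the other, name each element of a representation $\mathfrak A$ by a new unary relation. The resulting age is ordered like the finite subsets of $A$, and its space of ideals is $\{0,1\}^A$.

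We have not decided whether representability in general depends only on the order type of the ideal, which is the last problem of \cite{DPSS}. Two further questions are suggested by Theorem \ref{thm:one} and Proposition \ref{prop:amalg}; for work related to the second, see \cite{bartos-kubis}.

\begin{problem}
If $\mathscr J(\mathcal A)$ is compact, do any two infinite structures with ages included in $\mathcal A$ embed in a common representation of $\mathcal A$?
\end{problem}

\begin{problem}
Is every ideal of size $\aleph_1$ with the amalgamation property the age of a homogeneous structure?
\end{problem}

\end{document}
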